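# Sharp asymptotics for parking on transitive unimodular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parking process of Damron, Gravner, Junge, Lyu and Sivakoff. On a class of graphs that includes $\mathbb Z^d$ for $d\ge5$ and regular trees, we determine the expected number of visits to a site up to an additive $o(1)$, uniformly through the phase transition. The critical density of cars is asymptotic to $g/t$, where $g$ is the diagonal Green function. On $\mathbb Z^4$ the expected number of visits at criticality is $(g+2/(\pi^2g))\log t+O(1)$. In particular, the critical density has order $1/t$ for every $d\ge4$, which removes the logarithm from the best known upper bound. We also prove bounds valid on all transitive unimodular graphs, including finiteness of the expected number of visits for every $p<1/2$.

## 1. Introduction

Let $K$ be a Markov kernel supported on the edges of a locally finite graph and invariant under a transitive unimodular group of automorphisms. Fix a vertex $o$. We always assume that infinitely many vertices are accessible from $o$. This is implied by the "infinite accessibility" hypothesis of [DGJLS].

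Each vertex independently holds a car with probability $p\in(0,1)$, and otherwise a vacant spot. Cars follow independent discrete-time $K$-walks. When cars arrive at a vacant spot, one of them, chosen uniformly, parks there forever. Let $V_t$ be the number of arrivals at $o$ at times $1,\dots,t$, and let $V=\lim_t V_t$. Put
$$\varepsilon=1-2p,\qquad m_t=\mathbf E V_t,\qquad h_t=\mathbf P(o\text{ is a vacant spot at time }t),$$
and let $\rho_t$ be the expected number of unparked cars at $o$ at time $t$.

As in [DGJLS], mass transport shows that $K$ is doubly stochastic, that $\rho_t$ is the probability that a car starts at $o$ and is unparked at time $t$, and that
$$h_t=\rho_t+\varepsilon,\qquad m_t=\sum_{s<t}\rho_s. \tag{1.1}$$

### Previous results

The main theorem of [DGJLS] has two parts. For $p\ge1/2$, $V=\infty$ a.s. and $m_t=(2p-1)t+o(t)$. For $p<1/2$, $V<\infty$ a.s., and $\mathbf EV<\infty$ if $p$ is small.

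Przykucki, Roberts and Scott [PRS], Damron, Lyu and Sivakoff [DLS], and Johnson, Junge, Lyu and Sivakoff [JJLS] obtained quantitative bounds, chiefly on $\mathbb Z$. The last paper also proves $m_t\asymp\log t$ at $p=1/2$ for the continuous-time model on bidirected regular trees.

The strongest results are those of Bou-Rabee and Panagiotis [BP], who treat simple and oriented walks on $\mathbb Z^d$ with general i.i.d. initial laws. For simple random walk they prove the following.

- For all $p<1/2$, $\mathbf EV<\infty$. As $p\uparrow1/2$ it has order $\varepsilon^{-(4-d)/d}$ for $d\le3$ and $\log(1/\varepsilon)$ for $d\ge4$.
- For $p=1/2$ and $d\le3$, $m_t\sim C_dt^{1-d/4}$ and $\rho_t\asymp t^{-d/4}$.
- For $p=1/2$ and $d\ge4$, $m_t\asymp\log t$ and $c/t\le\rho_t\le C(\log t)/t$.

The bound $\rho_t\ge c/t$ goes back to Cabezas, Rolla and Sidoravicius [CRS]. Bramson and Lebowitz [BL] proved decay of order $1/t$ for $d\ge4$ in the model where both species move at the same rate. Their proof does not apply to stationary spots.

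### New results

Constants $c,C>0$ depend only on the graph and $K$.

**Theorem 1 (all graphs).** For all $t\ge1$:

(a) If $p<1/2$, then $\rho_t\le Ct^{-1/4}\exp(-c(\varepsilon^4t)^{1/3})$, and hence $\mathbf EV\le C\varepsilon^{-3}$.

(b) If $p=1/2$, then $\rho_t\le Ct^{-1/4}$, and hence $\mathbf EV_t\le Ct^{3/4}$. If $K$ is transient, then $\rho_t\le Ct^{-1/2}$.

(c) If $p>1/2$, then $h_t\le\exp(-c\varepsilon^2\sqrt t)$, and hence $0\le\mathbf EV_t-(2p-1)t\le C\varepsilon^{-4}$.

The exponents $3$ and $3/4$ are attained on $\mathbb Z$. Part (a) answers the first half of Open Question 2 of [DGJLS] in the generality in which it was asked. The proofs of (a) and (b) adapt a covariance argument from [BP].

The next two theorems are our main results. Write
$$\kappa_n(y)=K^n(y,o),\quad G=\sum_{n\ge0}K^n,\quad g=G(o,o),\quad q(y)=G(y,o)/g .$$
Thus $q(y)$ is the probability of hitting $o$ from $y$. Consider the condition that, for some $\delta\in(0,1]$,
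$$\Big\|\sum_{n\ge T}\kappa_n\Big\|_2\le C(1+T)^{-\delta}\qquad\text{for all }T\ge0. \tag{1.2}$$

For symmetric $K$, the square of the left side is at most $\sum_{n\ge2T}(n+1)K^n(o,o)$. Simple random walk on a transitive graph whose balls of radius $r$ have at least $cr^5$ vertices satisfies $K^n(o,o)\le Cn^{-5/2}$, by Varopoulos's theorem (see [LP, Chapter 6]). So (1.2) holds on $\mathbb Z^d$ for $d\ge5$, on regular trees of degree at least $3$, and on nonamenable Cayley graphs. It also holds for the oriented walk on $\mathbb Z^d$, $d\ge4$, where the $\kappa_n$ have disjoint supports and $\|\kappa_n\|_2^2\le Cn^{-(d-1)/2}$.

**Theorem 2 (exact asymptotics).** Assume (1.2). Then
$$\Lambda=\frac12\prod_{y\ne o}\Big(1+\frac{q(y)^2}{2(1-q(y))}\Big)$$
is finite. As $t\to\infty$ and $p\to1/2$, at arbitrary relative rates,
$$\mathbf EV_t=g\log\Big(\Lambda\,\frac{1-e^{-\varepsilon t/g}}{\varepsilon}\Big)+o(1),$$
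where the fraction means $t/g$ if $\varepsilon=0$. Moreover:

- At $p=1/2$, $\ \rho_t\sim g/t$ and $\mathbf EV_t=g\log(\Lambda t/g)+o(1)$.
- As $p\uparrow1/2$, $\ \mathbf EV=g\log\frac{\Lambda}{1-2p}+o(1)$.
- As $p\downarrow1/2$, $\ \lim_{t}\big(\mathbf EV_t-(2p-1)t\big)=g\log\frac{\Lambda}{2p-1}+o(1)$.

**Theorem 3 (dimension four).** For simple random walk on $\mathbb Z^4$ and $p=1/2$,
$$\mathbf EV_t=\Big(g+\frac{2}{\pi^2g}\Big)\log t+O(1),\qquad \rho_t\asymp\frac1t .$$

Together with [BP], these theorems give $\rho_t\asymp t^{-\min(d/4,\,1)}$ at criticality in every dimension.

The main new tool is an exact identity for the event that a spot stays vacant (Lemma 6). Under (1.2) it yields $h_t\sim\Lambda e^{-m_t/g}$, which closes the recursion (1.1). On $\mathbb Z^4$ the finite-time version of the product $\Lambda$ grows like a power of $t$, and this changes the coefficient of $\log t$.

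## 2. Three tools

We write $\langle u,v\rangle=\sum_yu(y)v(y)$ and $Ku(y)=\sum_zK(y,z)u(z)$. The norm $\|\cdot\|$ is that of $\ell^2$, and $1_y$ is the indicator of $y$. Note that $K\kappa_n=\kappa_{n+1}$ and $\sum_y\kappa_n(y)=1$. A $K$-walk is denoted by $(X_n)$.

The *data* of a site are its initial state, a path for its car, and a sequence of uniform tie-breaking variables. Different sites have independent data. Let $\xi_t(y)=-1$ if $y$ is a vacant spot at time $t$. Otherwise let $\xi_t(y)$ be the number of unparked cars at $y$. Then $(\xi_t)$ is a Markov chain, and
$$\xi_{t+1}(y)=\#\{\text{arrivals at }y\text{ at time }t+1\}-\xi_t^-(y). \tag{2.1}$$

### Discrepancies

An *increment at $y$* fills the vacant spot at $y$ if there is one, and otherwise adds a car at $y$. The following coupling is standard; see [CRS, BP].

**Lemma 4.** Suppose that two systems use the same paths and tie-breakers and, at some time, differ by an increment at $y$. Then $s$ steps later they differ by an increment within distance $s$ of $y$.

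*Proof.* Consider one step. An extra car that does not reach a vacant spot remains an extra car. If it reaches one alone, it fills it. If it reaches one together with other cars, the spot is filled in both systems and exactly one additional car stays unparked. An extra filled spot persists until cars arrive. The car that then parks there in the smaller system is an extra car in the larger one. ∎

Turning a spot into a car amounts to two increments. Hence $\rho_t$ is nondecreasing and $h_t$ is nonincreasing in $p$. Also, changing the data of one site changes the number of vacant spots, or of unparked cars, in any set by at most $2$. To see this, compare both systems with the one that has a spot at that site.

### Influences

Fix a horizon $t$, and allow the step from time $t-n$ to time $t-n+1$ to use a kernel $K_n$. For finitely supported $\alpha_n,\varphi_n\ge0$ let
$$Y=\sum_{n=1}^t\big(\langle\alpha_n,\xi^+_{t-n}\rangle+\langle\varphi_n,\xi^-_{t-n}\rangle\big).$$
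We say that $Y$ has *influence at most $b$* if there are functions $0\le b_0\le\dots\le b_t\le b$ such that
$$b_n\ge\varphi_n+b_{n-1},\qquad b_n\ge\alpha_n+K_nb_{n-1}. \tag{2.2}$$
Let $\Phi_n(\xi)$ be the expected sum of the terms of $Y$ with index at most $n$, given $\xi_{t-n}=\xi$.

**Lemma 5.** If $Y$ has influence at most $b$, then $|\Phi_n(\xi+1_y)-\Phi_n(\xi)|\le b_n(y)\le b(y)$.

*Proof.* Induct on $n$, starting from $\Phi_0=0$. If $\xi(y)=-1$, the current term changes by $\varphi_n(y)$, and by (2.1) the next configurations differ by $1_y$. If $\xi(y)\ge0$, the current term changes by $\alpha_n(y)$, and the next configurations differ by $1_z$ with $z\sim K_n(y,\cdot)$. Now apply (2.2). ∎

We use two examples, both with $K_n=K$. Let $U_t(y)=\sum_{s<t}\xi_s^+(y)$.

- $U_t(o)$ has mean $m_t$ and influence at most $G(\cdot,o)$. Take $b_n=\sum_{i<n}\kappa_i$.
- If $\alpha_n=0$ and $\varphi_n\le\kappa_n\mathbf 1\{n>T\}$, then $Y$ has influence at most $\sum_{T<n\le t}\kappa_n$. Take $b_n=\sum_{T<i\le n}\kappa_i$.

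The second example also works with another root or a shifted time index, and influence bounds add.

### The identity

Let $w_0\ge w_1\ge\cdots$ be $[0,1]$-valued functions on the vertices, equal to $1$ off a finite set. Define $f_0=1$ and $f_n=K(w_{n-1}f_{n-1})$, so that
$$f_n(y)=\mathbf E_y\prod_{i=1}^nw_{n-i}(X_i).$$
By induction, $f_n$ is nonincreasing in $n$. Double stochasticity gives
$$\sum_y(f_{n-1}-f_n)(y)=\langle1-w_{n-1},f_{n-1}\rangle. \tag{2.3}$$

Assume $f_t>0$, and put $\psi_n=-\log f_n$, which is finitely supported. Let $J$ be the product of $w_{t-s}(z)$ over all arrivals of cars, where $z$ and $s\le t$ are the place and time of the arrival. Define
$$a_n=(\psi_n-\psi_{n-1})(1-1_o),\qquad W(T,T']=\sum_{T<n\le T'}\langle a_n,\xi^-_{t-n}\rangle\ge0,\qquad W=W(0,t],$$
$$Z=(1-p)\prod_{y\ne o}\big(\cosh\psi_t(y)+\varepsilon\sinh\psi_t(y)\big).$$

**Lemma 6.** We have
$$\mathbf E\Big[J\exp\Big(\sum_{n=1}^t\langle\psi_n-\psi_{n-1},\xi_{t-n}^-\rangle\Big)\,\Big|\,\xi_0\Big]=e^{-\langle\psi_t,\xi_0\rangle}. \tag{2.4}$$
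If $w_0(o)=0$, then $\mathbf 1\{\xi_0(o)=-1\}Je^W/Z$ is the density of a probability measure $\mathbf Q$. Under $\mathbf Q$, the process up to time $t$ is a parking process with kernels
$$K_n(y,z)=K(y,z)\,w_{n-1}(z)f_{n-1}(z)/f_n(y).$$
Its initial states are independent, $o$ is a spot, and each $y\ne o$ is a car or a spot with odds $pe^{-\psi_t(y)}:(1-p)e^{\psi_t(y)}$.

*Proof.* Each $K_n$ is a Markov kernel. Consider the steps taken by unparked cars from time $t-n$, and let $J_n$ be their contribution to $J$. By (2.1), the likelihood ratio of $K_n$ to $K$ for these steps is
$$J_n\exp\big(\langle\psi_n,\xi_{t-n}^+\rangle-\langle\psi_{n-1},\xi_{t-n+1}+\xi_{t-n}^-\rangle\big).$$
The exponent equals
$$\langle\psi_n,\xi_{t-n}\rangle-\langle\psi_{n-1},\xi_{t-n+1}\rangle+\langle\psi_n-\psi_{n-1},\xi^-_{t-n}\rangle .$$
The product of these ratios over $n$ has conditional mean $1$, and the first two terms telescope. This proves (2.4).

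Now let $w_0(o)=0$. If $\xi_0(o)=-1$ and $J>0$, then $o$ stays vacant, so the terms at $o$ cancel. The product of the ratios is then $Je^W\prod_{y\ne o}e^{\psi_t(y)\xi_0(y)}$. Multiply it by the density of the stated initial law, which is $\mathbf 1\{\xi_0(o)=-1\}Z^{-1}\prod_{y\ne o}e^{-\psi_t(y)\xi_0(y)}$. ∎

For the *one-site weights* $w_n=1-1_o$, the lemma gives
$$\mathbf E\big[e^W;\ \xi_t(o)=-1\big]=Z,\qquad h_t=Z\,\mathbf E_{\mathbf Q}e^{-W}. \tag{2.5}$$

## 3. Proof of Theorem 1

**The range of the walk.** Let $g_t=\sum_{n\le t}K^n(o,o)$. We claim that $g_t\le C\sqrt t$. For $t\ge2$ put $\lambda=1-1/t$ and $u=\sum_n\lambda^n\kappa_n$. Then $u-\lambda Ku=1_o$, so by double stochasticity
$$u(o)=t^{-1}\|u\|^2+\lambda\mathcal E,\qquad \mathcal E=\tfrac12\sum_{y,z}K(y,z)(u(y)-u(z))^2.$$
There is an infinite self-avoiding path $o=x_0,x_1,\dots$ with $K(x_i,x_{i+1})\ge c$. By Cauchy–Schwarz,
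$$u(o)^2\le\sum_i|u(x_i)^2-u(x_{i+1})^2|\le C\|u\|\sqrt{\mathcal E}\le C\sqrt t\,u(o).$$
Since $g_t\le4u(o)$, the claim follows.

Let $R_t=|\{X_0,\dots,X_t\}|$. The number of pairs $0\le i,j\le t$ with $X_i=X_j$ is at least $(t+1)^2/R_t$ and has mean at most $2(t+1)g_t$. Hence
$$\mathbf P(R_t\le k)\le 2kg_t/t,\qquad \mathbf P(R_t\le k)\le2e^{-ct/k^2}. \tag{3.1}$$
The second bound follows from the first by using blocks of length $\lceil Ck^2\rceil$.

**A differential inequality.** This step follows an idea of [BP]. Put a car at $o$, and fix its path $X$ and its tie-breakers. Let $F$ be the indicator that it is unparked at time $t$, and let $S(p)=\mathbf E_pF$. Let $H$ be the number of vacant spots in $\{X_0,\dots,X_t\}$ at time $t$. Then $FH=0$, and $\mathbf EH\ge h_tR_t-2$ by Lemma 4.

Both $F$ and $H$ depend on the data $\omega=(\omega_i)$ of finitely many other sites. Using an independent copy of $\omega$, let $\omega^i$ have coordinate $i$ replaced, and let $\omega^{[i]}$ have coordinates $1,\dots,i$ replaced. Telescoping and exchangeability give the standard formula
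$$\operatorname{Cov}(F,H)=\tfrac12\sum_i\mathbf E\big[(F(\omega)-F(\omega^i))(H(\omega^{[i-1]})-H(\omega^{[i]}))\big].$$
The second factor is at most $2$ in absolute value. Let $F_i\le F$ be the value of $F$ when site $i$ is made a spot. By Russo's formula,
$$\sum_i\mathbf E|F(\omega)-F(\omega^i)|\le2\sum_i\mathbf E(F-F_i)=2pS'(p).$$
Since $\operatorname{Cov}(F,H)=-S(p)\mathbf EH$, we obtain
$$(h_tR_t-2)\,S(p)\le S'(p)\qquad(p\le1/2). \tag{3.2}$$
From now on we also average over the data of the tagged car, so that $\mathbf ES(p)=\rho_t/p$.

**Part (b).** By (1.1) and monotonicity of $h_t$, we have $\partial_p\rho_t\le2$. Averaging (3.2) at $p=1/2$, where $h_t=\rho_t$, gives $\rho_t\,\mathbf E[SR_t]\le6$.

Take $k=t/(16g_t)$. Given survival to time $\lfloor t/2\rfloor$, the rest of the path has range at most $k$ with probability at most $1/4$, by (3.1). Thus $\mathbf E[SR_t]\ge2k(\rho_t-\rho_{\lfloor t/2\rfloor}/4)$. It follows that
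$$\rho_t\le\max\big\{\tfrac12\rho_{\lfloor t/2\rfloor},\ C(g_t/t)^{1/2}\big\}.$$
Induction gives $\rho_t\le Ct^{-1/4}$, and $\rho_t\le Ct^{-1/2}$ if $g_t$ is bounded.

**Part (a).** Integrate (3.2) from $p$ to $1/2$, using $h_t\ge1-2p$ at each value of the parameter. This gives $S(p)\le S(1/2)\,e^{1-\varepsilon^2R_t/4}$. Splitting the path at time $\lfloor t/2\rfloor$ again,
$$\rho_t(p)\le e\,\rho_{\lfloor t/2\rfloor}(1/2)\ \mathbf Ee^{-\varepsilon^2R_{\lceil t/2\rceil}/4}.$$
Apply (b) and the second bound in (3.1) with $k=(t/\varepsilon^2)^{1/3}$. This proves the bound on $\rho_t$. Summing over $t$ gives $\mathbf EV\le C\varepsilon^{-3}$.

**Part (c).** Take $w_n=1-\theta1_o$ with $\theta=|\varepsilon|/(2g_t)$. Then $1-f_t\le\theta g_t=|\varepsilon|/2$. By (2.3), $\sum_y(1-f_t(y))\ge\theta t/2$. Also
$$pf_t+\frac{1-p}{f_t}=1-(1-f_t)\frac{pf_t-(1-p)}{f_t}\le1-\frac{|\varepsilon|}2(1-f_t).$$
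The exponent on the left of (2.4) is nonnegative, so
$$h_t\le\mathbf EJ\le\prod_y\Big(pf_t(y)+\frac{1-p}{f_t(y)}\Big)\le e^{-\varepsilon^2t/(8g_t)}.$$
Finally, $g_t\le C\sqrt t$ and $m_t-(2p-1)t=\sum_{s<t}h_s$. ∎

## 4. Proof of Theorem 2

Assume (1.2), and write $\gamma=1/g$ for the probability of never returning to $o$.

We first check that $\sup_{y\ne o}q(y)<1$, which gives $\Lambda<\infty$. Since $q\in\ell^2$, it suffices to exclude $q(y)=1$ for $y\ne o$. Suppose this holds, and take a $K$-preserving automorphism $\phi$ with $\phi(o)=y$. From each $\phi^k(o)$, $k\ge1$, the walk then hits $o$ at a positive time almost surely. An infinite orbit contradicts $q\in\ell^2$, and a finite orbit contradicts transience.

### 4.1 Concentration

**Lemma 7.** Let $K_n=K$. If $Y$ has influence at most $b$ and $|\theta|\,\|b\|\le c$, then
$$\log\mathbf Ee^{\theta(Y-\mathbf EY)}\le C\theta^2\|b\|^2(1+m_t).$$

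*Proof.* Reveal the finitely many relevant initial states one at a time. Then reveal the steps of the cars one at a time, in chronological order. Suppose $|\theta|\|b\|\le1$.

By Lemma 5 and Hoeffding's lemma, the initial state at $y$ contributes at most $\theta^2b(y)^2/2$ to the conditional log-moment generating function of the Doob martingale. When a car steps from $y$ to $z$, the conditional mean of $Y$ is within $b(z)$ of its value with that car deleted. Since $e^x-1-x\le x^2$ for $|x|\le1$, this step contributes at most $\theta^2K(b^2)(y)$. Therefore
$$\mathbf E\exp\big(\theta(Y-\mathbf EY)-\theta^2\langle U_t,K(b^2)\rangle\big)\le e^{\theta^2\|b\|^2/2}.$$

Let $\chi(u)=\log\mathbf Ee^{uU_t(o)}$, which is finite. We have $\sum_yK(b^2)(y)=\|b\|^2$, and all $U_t(y)$ have the same law. Cauchy–Schwarz and Jensen's inequality give, for $2|\theta|\|b\|\le1$,
$$\log\mathbf Ee^{\theta(Y-\mathbf EY)}\le\theta^2\|b\|^2+\tfrac12\chi(4\theta^2\|b\|^2). \tag{4.1}$$
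Apply this with $Y=U_t(o)$, $b=G(\cdot,o)$ and $\theta=\theta_0:=1/(4\|G(\cdot,o)\|^2)$. It yields $\chi(\theta_0)\le\theta_0(2m_t+1/2)$. By convexity, $\chi(u)\le u(2m_t+1/2)$ for $0\le u\le\theta_0$. Substitute this into (4.1). ∎

If $o$ is vacant at time $t$, then $U_t(o)=0$. Lemma 7 with a small fixed negative $\theta$ therefore gives a constant $c_0>0$ such that, for all $p$ and $t$,
$$h_t\le Ce^{-c_0m_t}. \tag{4.2}$$

Put $N=\min(t,1/|\varepsilon|)$, $\ell=\log N$ and $A=2/c_0$. Call $(p,t)$ *admissible* if $\varepsilon t\ge-A\ell$. All limits below are uniform as $N\to\infty$. If $(p,t)$ is admissible, then so is $(p,s)$ for $s\le t$, provided $\min(s,1/|\varepsilon|)$ is large.

For admissible pairs,
$$m_t\le C\ell,\qquad \rho_s+h_s\le CN^{-1/4}\quad(s\ge t/2). \tag{4.3}$$
The second bound follows from Theorem 1(b), (1.1) and monotonicity in $p$. For the first, if $\varepsilon\ge0$, then (4.2) gives $m_{t+1}-m_t\le Ce^{-c_0m_t}$ and $\varepsilon\le Ce^{-c_0m_t}$. These imply $e^{c_0m_t}\le CN$. If $\varepsilon<0$, then $m_t=\sum_{s<t}h_s+|\varepsilon|t\le m_t(1/2)+A\ell$, and $t\le CN\ell$.

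### 4.2 Two choices of weights

We use the one-site weights and, for $x\ne o$, the *two-site weights* $w_n=1-1_o-\frac121_x$. In both cases $f_n\ge c$, uniformly in $x$. Indeed, the walk avoids $o$ at positive times with probability at least $c$, and its expected number of visits to $x$ is at most $g$.

Hence $a_n\le C\kappa_n$ in the one-site case, and $a_n\le C(\kappa_n+K^n(\cdot,x))$ in the two-site case. In both cases $\|\psi_t\|\le C$, and $W(T,T']$ has an influence bound of norm at most $CT^{-\delta}$.

Let $\bar a_n=\sum_ya_n(y)\le C$. We claim that, for some $c_*>0$ independent of $x$,
$$\bar a_n=\gamma+O(n^{-\delta})\ \ \text{(one-site)},\qquad \bar a_n\ge\gamma+c_*-Cn^{-\delta}\ \ \text{(two-site)}. \tag{4.4}$$

In the one-site case, the sum (2.3) equals $f_{n-1}(o)=\gamma+O(\sum_{i\ge n}\kappa_i(o))$. Off $o$ we have $a_n=(f_{n-1}-f_n)(1+O(q))$. Thus
$$|\bar a_n-\gamma|\le C\sum_{i\ge n}\kappa_i(o)+C\langle\kappa_n,q\rangle, \tag{4.5}$$
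which is $O(n^{-\delta})$ by (1.2).

In the two-site case, $a_n\ge f_{n-1}-f_n$ off $o$. So (2.3) gives $\bar a_n\ge f_\infty(o)+\frac12f_\infty(x)-Cn^{-\delta}$. Start a walk at $o$, mark every visit to $o$, and mark each visit to $x$ independently with probability $1/2$. Decomposing at the last mark gives $1=gf_\infty(o)+\frac12G(o,x)f_\infty(x)$. Hence
$$f_\infty(o)+\tfrac12f_\infty(x)=\gamma+\tfrac12f_\infty(x)\big(1-G(o,x)/g\big)\ge\gamma+c_*,$$
because $G(o,x)/g\le\sup_{y\ne o}q(y)<1$ by transitivity. This proves (4.4).

### 4.3 The vacancy probability

**Proposition 8.** For admissible $(p,t)$, we have $h_t=(\Lambda+o(1))e^{-\gamma m_t}$.

*Proof.* Let $T=\lceil\ell^{3/\delta}\rceil$. For either choice of weights put
$$D=W(0,T],\qquad Y=W(T,t]-\varepsilon\sum_{T<n\le t}\bar a_n .$$
Since $\|\psi_t\|\le C$,
$$\log Z=\log(1-p)+\sum_{y\ne o}\log\cosh\psi_t(y)+\varepsilon\sum_{n\le t}\bar a_n+O(|\varepsilon|).$$
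Also $|\varepsilon|T\to0$. In the one-site case, $\cosh\psi_t(y)$ increases to $1+q(y)^2/(2(1-q(y)))$ for $y\neq o$. Let $\mathcal O=\{\xi_t(o)=-1\}$. Lemma 6 gives
$$\mathbf E[e^{Y+D};\mathcal O]=\Lambda+o(1)\ \ \text{(one-site)},\qquad \mathbf E[e^Y;\mathcal O,\ \xi_t(x)=-1]\le C\ \ \text{(two-site)}. \tag{4.6}$$

By (1.1), $\mathbf EY=\sum_{T<n\le t}\bar a_n\rho_{t-n}$. By (4.3) and (4.4), this is $\gamma m_t+o(1)$ in the one-site case and at least $(\gamma+c_*)m_t-o(1)$ in the two-site case.

The influence bound of $W(T,t]$ has norm at most $C\ell^{-3}$. Lemma 7 with $\theta=\pm\ell^2$, and with $\theta=3$, gives
$$\mathbf P\big(|Y-\mathbf EY|>\ell^{-1/2}\big)\le Ce^{-\ell^{3/2}},\qquad \mathbf Ee^{3Y}\le N^C. \tag{4.7}$$
Since $m_t\le C\ell$, the two-site case of (4.6) now yields
$$\sup_{x\ne o}\mathbf P\big(\xi_t(o)=\xi_t(x)=-1\big)\le Ce^{-(\gamma+c_*)m_t}. \tag{4.8}$$

From here on we use the one-site weights. With $T_0=\lceil\sqrt\ell\,\rceil$ we have $D\le CT_0+W(T_0,T]$. The last term has mean $o(1)$ by (4.3), and an influence bound of norm $o(1)$. By Lemma 7,
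$$\mathbf Ee^{rD}=N^{o(1)}\qquad\text{for each fixed }r>0. \tag{4.9}$$
By Hölder's inequality, the exceptional event in (4.7) contributes less than any power of $1/N$ to both $\mathbf Ee^{Y+D}$ and $\mathbf Ee^D$. So (4.6) becomes
$$\mathbf E[e^D;\mathcal O]=(\Lambda+o(1))e^{-\gamma m_t}. \tag{4.10}$$
By Cauchy–Schwarz, the left side is at most $h_t^{1/2}N^{o(1)}\le N^{-1/8+o(1)}$. Hence $m_t\ge c\ell$.

It remains to remove $e^D$. Vacant spots are never created, so $D\le\sum_{x\ne o}\psi_T(x)\xi^-_{t-T}(x)$. Apply (4.8) at time $t-T$, noting that $m_{t-T}=m_t-o(1)$. This gives
$$\mathbf E[D;\mathcal O]\le CTe^{-(\gamma+c_*)m_t}.$$
Fix $r>1$ with $(1-1/r)(\gamma+c_*)>\gamma$. Using $e^D-1\le D^{1-1/r}e^D$, Hölder's inequality, (4.9) and $m_t\ge c\ell$, we get
$$\mathbf E[e^D-1;\mathcal O]\le\mathbf E[D;\mathcal O]^{1-1/r}N^{o(1)}=o(e^{-\gamma m_t}).$$
Subtract this from (4.10). ∎

### 4.4 Solving the recursion

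Let $H_t=\sum_{s<t}h_s=m_t+\varepsilon t$. For admissible $(p,s)$, as $\min(s,1/|\varepsilon|)\to\infty$, Proposition 8 gives
$$e^{\gamma H_{s+1}}-e^{\gamma H_s}\sim\gamma h_se^{\gamma H_s}\sim\gamma\Lambda e^{\gamma\varepsilon s}.$$
Sum over $s<t$. Any fixed number of initial terms is negligible, because $\sum_{s<t}e^{\gamma\varepsilon s}\ge cN$. For admissible $(p,t)$ we obtain
$$e^{\gamma H_t}\sim\Lambda\,\frac{e^{\gamma\varepsilon t}-1}{\varepsilon}. \tag{4.11}$$

If $(p,t)$ is not admissible, then $\varepsilon=-1/N$ and $t>t_1:=\lfloor AN\ell\rfloor$. By (4.2) and $m_s\ge s/N$, we have $H_t-H_{t_1}\le C/N$. The right side of (4.11) is asymptotic to $\Lambda N$ at both $t_1$ and $t$. So (4.11) holds in this case too.

Taking logarithms gives the main formula of Theorem 2. Letting $t\to\infty$ first gives the two one-sided limits. At $p=1/2$, Proposition 8 gives $\rho_t=h_t\sim g/t$. ∎

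## 5. Proof of Theorem 3

Now $K$ is simple random walk on $\mathbb Z^4$, $o$ is the origin and $p=1/2$. Thus $h_t=\rho_t$, and $m_t\le C\sqrt t$ by Theorem 1(b). Put
$$\gamma=1/g,\qquad \sigma=4/\pi^2,\qquad \beta=\sigma/(2g^2),\qquad\text{so that }2\beta\le\sigma<0.41 .$$
We must show that $\gamma m_t=(1+\beta)\log t+O(1)$.

We use the following standard estimates (see [LL]):
$$\kappa_n(y)\le Cn^{-2}e^{-c|y|^2/n},\qquad q(y)\le C(1+|y|)^{-2},\qquad \sup_y\kappa_n(y)\le\frac{2\sigma}{n^2}+\frac C{n^{3}},$$
and $\kappa_n(o)=2\sigma n^{-2}+O(n^{-3})$ for even $n$. Recall that, for each $y$, $\kappa_n(y)$ vanishes for one parity of $n$.

### 5.1 The weights

Let $t$ be large, $j=\lfloor t/4\rfloor$ and $k=t-2j$. Unprimed symbols refer to the one-site weights. For $x\ne o$, primed symbols refer to
$$w_n'=1-1_o-\mathbf 1\{n\ge k\}1_x .$$
These weights forbid arrivals at $o$ up to time $t$, and at $x$ up to time $2j$. All constants are uniform in $x$.

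Off $o$, the function $q$ is largest at the neighbours of $o$, where it equals $1-\gamma$. Hence $f_n\ge\gamma$. Also $f_n'\ge c$, since from any site a bounded number of steps along a coordinate ray missing $o$ and $x$ leads far from both. Therefore
$$a_n\le g\kappa_n,\qquad a_n'=a_n\ \ (n\le k),\qquad a'_n\le C\big(\kappa_n+K^{n-k}(\cdot,x)\big)\ \ (n>k). \tag{5.1}$$

Put $Y_1=W(k,t]$ and $Y_2=W'(t-j,t]$. Then $W-W'\le Y_1-Y_2$.

The derivation of (4.5) applies here and gives $\sum_y a_n(y)=\gamma+O(1/n)$. For $n>t-j$, (2.3) gives
$$\sum_ya'_n(y)\ge f'_{n-1}(o)+f'_{n-1}(x)-Ct^{-2}\ge2\gamma-C|x|^{-2}-Ct^{-2}.$$
Consequently, for $1\le T\le t$,
$$\big|\mathbf EW(T,t]-\gamma m_{t-T}\big|\le Cm_t/T,\qquad \mathbf EY_2\ge(2\gamma-C|x|^{-2})m_j-C. \tag{5.2}$$

Next we show that
$$Z\asymp t^\beta,\qquad Z'/Z\le Ct^\beta(1+t/|x|^2)^{2\beta}. \tag{5.3}$$
Since $\sum_y q(y)^3<\infty$, we have $\log Z=\frac12\|1-f_t\|^2+O(1)$, and likewise for $Z'$. Let $G_t=\sum_{n\le t}\kappa_n$, so that $G_t(o)=g_t=g-O(1/t)$. Decomposing at the first hitting time gives
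$$G_t/g\le1-f_t\le G_{2t}/g_t\ \ \text{off }o,\qquad 1-f_t'\le\big(G_{2t}+G_{2t}(\cdot-x)\big)/g_t .$$
The heat kernel estimates give $\|G_t\|^2=\sigma\log t+O(1)$. Splitting the next sum at $n=|x|^2$, they also give
$$\langle G_{2t},G_{2t}(\cdot-x)\rangle\le\sum_{n\le4t}(n+1)\kappa_n(x)\le\sigma\log(1+t/|x|^2)+C.$$
These bounds prove (5.3).

### 5.2 Estimates under the tilted measures

A star denotes either the unprimed or the primed objects. Correspondingly, $d(y)$ is the distance from $y$ to $\{o\}$ or to $\{o,x\}$. The symbol $\mathbf E$ without a subscript refers to the original process.

**Lemma 9.** Suppose that $Y=\sum_n\langle\varphi_n,\xi^-_{t-n}\rangle$ has influence at most $b$ for the kernel $K$, where $b(y)\le C/(T+d(y)^2)$ and $T\ge1$. Then $Y$ has influence at most $Cb$ for the kernels $K_n^*$, and
$$|\mathbf E_{\mathbf Q^*}Y-\mathbf EY|\le\langle\psi^*_t,b\rangle+C+Cm_tT^{-1/2}.$$

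*Proof.* If $(b_n)$ satisfies (2.2) for $K$, then $(b_n/f_n^*)$ satisfies it for $K_n^*$, because $f^*_n\le f^*_{n-1}\le1$ and $w^*_{n-1}\le1$. This proves the first claim.

Next we show that
$$|K_n^*(y,z)-K(y,z)|\le C(1+d(y))^{-3}. \tag{5.4}$$
We may assume that $d(y)$ is large. It suffices to bound the oscillation of $v=w^*_{n-1}f^*_{n-1}$ over the neighbours of $y$. Here $v(z)$ is the probability that a walk from $z$ avoids the forbidden sites at prescribed times.

Couple walks from two neighbours of $y$ by the lattice reflection that fixes $y$ and exchanges them. By the gambler's ruin estimate, they meet before leaving the ball of radius $d(y)/2$ about $y$, except with probability $C/d(y)$. If they leave it first, each then hits a forbidden site with probability at most $Cd(y)^{-2}$. This proves (5.4).

Now pass from $\mathbf P$ to $\mathbf Q^*$ in two stages. First change only the initial law. This makes $o$ a spot, and turns each $y\ne o$ from a car into a spot with probability $\frac12\tanh\psi_t^*(y)$. By Lemma 5, the mean of $Y$ changes by at most $\langle\psi_t^*,b\rangle+b(o)$. By monotonicity, the resulting process has at most $\rho_s$ cars in expectation at each site at time $s$.

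Then replace $K$ by $K_n^*$, working backwards from the last time step, one car at a time. At each replacement, earlier steps use $K$ and later steps use the starred kernels. By Lemma 5, the first claim and (5.4), the total change in the mean is at most
$$C\sum_{s<t}\rho_s\sum_y\frac{1}{(1+d(y))^{3}\,(T+d(y)^2)}\le Cm_tT^{-1/2}.\qquad∎$$

**Lemma 10.** If $(Y,\mathbf Q^*)$ is $(Y_1,\mathbf Q)$, $(Y_1,\mathbf Q')$ or $(Y_2,\mathbf Q')$, then
$$\mathbf E_{\mathbf Q^*}e^{\pm2Y}\le Ce^{\pm2\mathbf EY}+Ce^{-t^c}.$$

*Proof.* By (5.1), the coefficients of $Y$ satisfy $\varphi_n(y)\le Ct^{-2}e^{-cd(y)^2/t}$, and $Y$ has influence at most
$$b(y)=Ct^{-1}e^{-cd(y)^2/t}.$$
Since $\sum_y\psi_t^*(y)\le Ct$ and $m_t\le C\sqrt t$, Lemma 9 with $T=t$ gives $|\mathbf E_{\mathbf Q^*}Y-\mathbf EY|\le C$.

Realize $\mathbf Q^*$ by independent site data. The path at $y$ is a simple random walk conditioned on an event of probability $f_t^*(y)$. For $y\ne o$, the law of the data is therefore within total variation distance $C(1-f_t^*(y))$ of its law under $\mathbf P$. These distances sum to at most $Ct$.

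We will use McDiarmid's inequality: if changing the $i$th of finitely many independent variables changes $F$ by at most $c_i$, then $\log\mathbf Ee^{\theta(F-\mathbf EF)}\le\theta^2\sum_i c_i^2/8$.

*Truncation.* Make every site outside $\mathcal B=\{y:d(y)\le t^{0.51}\}$ a spot. Let $\tilde Y\ge Y$ be the value of the functional in this truncated system. By Lemmas 5 and 9,
$$\mathbf E_{\mathbf Q^*}(\tilde Y-Y)\le C\sum_{y\notin\mathcal B}b(y)\le Ce^{-t^c}. \tag{5.5}$$

*Cars left at time $L=\lfloor\sqrt t\rfloor$.* Let $M$ be the number of unparked cars at time $L$ in the truncated system. By monotonicity, $\mathbf EM\le|\mathcal B|\rho_L\le Ct^2$. Changing the data of one site changes $M$ by at most $2$. Hence $\mathbf E_{\mathbf Q^*}M\le \mathbf EM+Ct\le Ct^2$. Since $|\mathcal B|\le Ct^{2.04}$, McDiarmid's inequality shows that $\mathbf E_{\mathbf Q^*}e^{\theta M/t^2}$ is bounded for each fixed $\theta$.

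*Fluctuations before time $L$.* Let $\mathcal F$ be generated by the data up to time $L$, and let $\hat Y=\mathbf E_{\mathbf Q^*}[\tilde Y\mid\mathcal F]$. By Lemma 4, changing the data at $y$ alters each configuration up to time $L$ by at most four units, all within distance $L$ of $y$. By Lemma 5 and the bounds on $\varphi_n$ and $b$, it changes $\hat Y$ by at most $Ct^{-1}e^{-cd(y)^2/t}$. The squares of these numbers have bounded sum. So $\hat Y-\mathbf E_{\mathbf Q^*}\hat Y$ has bounded exponential moments of each fixed order.

*Fluctuations after time $L$.* Given $\mathcal F$, the variable $\tilde Y$ is a function of the independent future data of $M$ cars. By Lemma 4, changing the data of one car changes it by at most $2\sum_n\|\varphi_n\|_\infty\le C/t$. Hence
$$\mathbf E_{\mathbf Q^*}\big[e^{\pm2(\tilde Y-\hat Y)}\mid\mathcal F\big]\le e^{CM/t^2}.$$

Combining the last three steps by Cauchy–Schwarz gives $\mathbf E_{\mathbf Q^*}e^{\pm2\tilde Y}\le Ce^{\pm2\mathbf EY}$. Finally, $e^{2Y}\le e^{2\tilde Y}$ and $e^{-2Y}\le e^{-2\tilde Y}+2(\tilde Y-Y)$, so (5.5) finishes the proof. ∎

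Since $W\ge Y_1$, combining (2.5), (5.2), (5.3) and Lemma 10 gives
$$h_t\le Ct^\beta e^{-\gamma m_{2j}}+Ce^{-t^c}. \tag{5.6}$$

### 5.3 The lower bound on $m_t$

We claim that $\lambda_t=t^{1+\beta}e^{-\gamma m_t}$ is bounded. Suppose not. Then there are times $t\to\infty$ with $\lambda_t=\max_{1\le s\le t}\lambda_s\to\infty$. In this subsection we consider only such times. The inequalities $\lambda_t\ge\lambda_1$ and $\lambda_t\ge\lambda_j$, together with the monotonicity of $h_s$ in $s$, give
$$m_t\le C\log t,\qquad m_t-m_j\le C,\qquad h_t\le C/t. \tag{5.7}$$

*Step 1: a first bound on $\lambda_t$.* For $1\le T\le t$, the functional $W(T,t]$ has influence at most $b=g\sum_{T<n\le t}\kappa_n$, and $b(y)\le C/(T+|y|^2)$. We have $\psi_t\le q+Cq^2$, $\langle q^2,b\rangle\le C$ and
$$g\langle q,\kappa_n\rangle=\sum_{i\ge n}\kappa_i(o)=\sigma/n+O(n^{-2}).$$
Thus $\langle\psi_t,b\rangle\le\sigma\log(t/T)+C$.

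By (2.5) and Jensen's inequality, $h_t\ge Z\exp(-\mathbf E_{\mathbf Q}W)$. Using Lemma 9, (5.2), (5.3) and (5.7), we obtain
$$\lambda_t\le C(t/T)^\sigma\exp\big(CT^{-1/2}\log t+\mathbf E_{\mathbf Q}W(0,T]\big). \tag{5.8}$$
Always $W(0,T]\le CT$. Taking $T=\lceil(\log t)^{2/3}\rceil$ shows that $\lambda_t\le t^{\sigma+o(1)}\le t^{1/2}$.

*Step 2: a second vacant spot.* Let $\pi(x)=\mathbf Q(\xi_{2j}(x)=-1)$ for $x\neq o$. If $x$ is vacant at time $2j$, no car has arrived there by that time. By Lemma 6,
$$\pi(x)\le\frac{Z'}Z\,\mathbf E_{\mathbf Q'}e^{W-W'}\le\frac{Z'}Z\,\mathbf E_{\mathbf Q'}e^{Y_1-Y_2}.$$
Apply Cauchy–Schwarz and Lemma 10. The additive error in that lemma is negligible, because $\mathbf EY_1,\mathbf EY_2\le C\log t$. With (5.2), (5.3) and (5.7), this gives
$$\pi(x)\le C\,\frac{\lambda_t}t\,(1+t/|x|^2)^{2\beta}\,t^{C/|x|^2}. \tag{5.9}$$

For $T\le t/2$ we have $\mathbf E_{\mathbf Q}W(0,T]\le\sum_{x\ne o}\psi_T(x)\pi(x)$. Fix $r_0$ so that the last factor in (5.9) is at most $t^{0.01}$ for $|x|>r_0$. Split the sum into three ranges.

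- The sites with $|x|\le r_0$ contribute at most $C$.
- For $r_0<|x|\le\sqrt{\log t}$, Step 1 gives $\pi(x)\le Ct^{-0.5+0.41+0.01}$. These sites contribute $o(1)$.
- For $|x|>\sqrt{\log t}$, the last factor in (5.9) is bounded. Also $\psi_T\le g\sum_{n=1}^T\kappa_n$ off $o$, and the Gaussian bound gives $\sum_{x\ne o}\kappa_n(x)(1+t/|x|^2)^{2\beta}\le C(t/n)^{2\beta}$ for $n\le t$.

Altogether,
$$\mathbf E_{\mathbf Q}W(0,T]\le C+C\lambda_t(T/t)^{1-2\beta}. \tag{5.10}$$

*Step 3: the contradiction.* Choose $T=\lceil t\lambda_t^{-1/(1-2\beta)}\rceil$. Since $\lambda_t\to\infty$, $\lambda_t\le t^{1/2}$ and $1-2\beta>0.59$, eventually $t^{0.1}\le T\le t/2$. The right side of (5.10) is then bounded, so (5.8) gives
$$\lambda_t\le C\lambda_t^{\sigma/(1-2\beta)}.$$
As $\sigma/(1-2\beta)<0.41/0.59<1$, this contradicts $\lambda_t\to\infty$.

Hence $\lambda_t$ is bounded. Equivalently, $\gamma m_t\ge(1+\beta)\log t-C$ for all $t\ge1$.

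### 5.4 Conclusion

Inserting this lower bound into (5.6) gives $h_t\le C/t$ for all $t\ge1$. Hence $m_t-m_{2j}\le C$ and $m_t\le C\log t$ for all large $t$. So (5.6) improves to $h_t\le Ct^\beta e^{-\gamma m_t}$, and therefore
$$e^{\gamma m_{t+1}}-e^{\gamma m_t}\le Ct^\beta .$$
Summing gives $\gamma m_t\le(1+\beta)\log t+C$. We conclude that
$$m_t=g(1+\beta)\log t+O(1)=\Big(g+\frac2{\pi^2g}\Big)\log t+O(1).$$
Finally, for a large fixed integer $r$, we have $rt\,h_t\ge m_{rt}-m_t\ge1$. Thus $\rho_t=h_t\asymp1/t$. ∎
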